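\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\z}{\mathsf z}
\newcommand{\rev}{\mathsf R}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Tetrahedral Symmetry, Total Collision and Periodic Solutions
of the 12-Body Problem in Every Homotopy Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Newtonian motions of $N$ equal masses which form, at each instant, an
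orbit of the rotation group of a Platonic polyhedron. Minimization of the action
has produced periodic motions of this kind in finitely many free homotopy
classes of the complement of the rotation axes, and in their multiples. For the
tetrahedral group ($N=12$) we prove that \emph{every} class contains infinitely
many collision-free periodic solutions, and that every bi-infinite itinerary is
followed by a bounded solution. These motions are obtained from heteroclinic
orbits on the total collision manifold. For all three groups we also prove the
conjecture of Fusco, Gronchi and Negrini that only finitely many simple classes
contain a collision-free minimizer. The realization of all classes for $N=24$
and $N=60$ remains open.
\end{abstract}

\begin{center}
{\bf List of symbols}\\[4pt]
\begin{tabular}{l|l}
$\TT,\mathcal O,\mathcal I$ & rotation groups of the Platonic polyhedra\\
$\Gamma$, $\Sigma$ & union of the rotation axes, $S^2\setminus\Gamma$\\
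$x=r\theta$ & position of the generating particle\\
$\ell$ & arc length on $S^2$\\
$c$, $s_L$, $s_S$ & minimum and saddles of $U|_\Sigma$, Proposition~\ref{cc}\\
$v_c$, $v_*$ & $\sqrt{2U(c)}$ and $\sqrt{8.424}$\\
$\M$, $\M_0$, $\rev$ & energy level $-1$, collision manifold, time reversal\\
$\Omega_0,\Omega$ & unions of chambers, Section~\ref{sec:long}
\end{tabular}
\end{center}

\section{Introduction}

Let $\RR\in\{\TT,\mathcal O,\mathcal I\}$ and place $N=|\RR|=12,24,60$ unit
masses at the points $Rx$, $R\in\RR$. Newton's equations preserve this
arrangement, and reduce to the equation
\begin{equation}\label{newton}
\ddot x=\nabla U(x),\qquad
U(x)=\frac12\sum_{R\in\RR\setminus\{I\}}\frac1{|(R-I)x|}
\end{equation}
for the \emph{generating particle} $x$. Collisions occur exactly when $x$
belongs to the union $\Gamma$ of the rotation axes. They are \emph{total} if
$x=0$ and \emph{partial} otherwise. The $T$-periodic $H^1$ loops in
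$\R^3\setminus\Gamma$ split into infinitely many cones $\K$, one for each free
homotopy class.

Fusco, Gronchi and Negrini \cite{FGN} minimized the action
\[
\A(x)=N\int_0^T\Bigl(\tfrac12|\dot x|^2+U(x)\Bigr)dt
\]
on such cones, under additional symmetries, and excluded collisions for a finite
list of them. Fenucci and Gronchi \cite{FeG} enumerated the cones to which that
proof applies: up to symmetry they found $9$, $57$ and $1442$ for $\TT$,
$\mathcal O$ and $\mathcal I$. As far as we know, these cones and their
multiples are the only ones in which solutions of \eqref{newton} have been shown
to exist. Non-Newtonian forces are studied in \cite{FuG}, and motions around a
heavy central mass in \cite{CGL}. The natural question is the following.

\smallskip\noindent(Q)\quad{\em Does every cone $\K$ contain a collision-free
$T$-periodic solution of \eqref{newton}?}
\smallskip

We answer (Q) in the affirmative for $\RR=\TT$. We do not settle it for
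$\mathcal O$ and $\mathcal I$. We also show, for all three groups, that
minimizing on $\K$ cannot answer it. The precise statements are
Theorems~\ref{main}, \ref{chaos} and \ref{finite}.

The closest earlier result is due to Moeckel and Montgomery \cite{MM}, who built
on \cite{Moe}. They realized all reduced free homotopy classes of the planar
three-body problem with nearly equal masses and small \emph{nonzero} angular
momentum. From them we take the general scheme: blow up total collision
\cite{McG}, follow a chain of heteroclinic orbits, and use the spiraling near a
saddle central configuration to pass from one side of a wall to the other. In
their chain it is the angular momentum that leads from collision back to
ejection. This mechanism is not available here, because the symmetry forces the
angular momentum to vanish.

We replace it by an orbit on the collision manifold that joins the collision
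state of the minimal central configuration to the ejection state of a distant
saddle. Our solutions run along this orbit, expand and contract almost
homothetically, and run back along it. The detour is homotopically trivial and
turns collision into ejection. The difficulty is to find such an orbit without
partial collisions. We use a shooting argument of Wa\.zewski type \cite{Waz}
along a strip of chambers. The shooting might end at a minimum instead of a
saddle. Connections between minima are the exceptional parabolic trajectories
studied by Barutello, Terracini and Verzini \cite{BTV}, and we cannot exclude
them. We arrange the shooting so that they do not interfere.

Section~\ref{sec:cones} contains the statements. In Section~\ref{sec:pot} we
study the potential, and in Section~\ref{sec:coll} the flow near collisions. The
heteroclinic orbits are constructed in Section~\ref{sec:links} and glued in
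Section~\ref{sec:glue}. Section~\ref{sec:compl} deals with minimizers and with
the remaining groups. No numerical integration is used. All decimal numbers come
from evaluating elementary functions at explicit points.

\section{Cones $\K$ and galleries of chambers}\label{sec:cones}

The planes of the reflection group $\tilde\RR$ associated with $\RR$ divide
$S^2$ into $2N$ triangles, the \emph{chambers}. Their vertices are the
\emph{poles}, that is, the points of $\Gamma\cap S^2$. A \emph{gallery} is a
sequence $(D_k)_{k\in\mathbb Z}$ of chambers in which $D_{k+1}$ is the mirror
image of $D_k$ in one of its sides. A periodic gallery with a chosen period
determines a free homotopy class of $\Sigma=S^2\setminus\Gamma$, hence a cone,
and every cone arises in this way. If the class does not wind around a single
axis, the gallery can be chosen with $D_{k+1}\ne D_{k-1}$
\cite[Section 4.1]{FGN}. The cone is \emph{simple} if this gallery never has
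$2o+1$ consecutive chambers sharing a pole of order $o$.

A motion $x=r\theta$, $\theta\in\Sigma$, \emph{follows} a gallery if there are
increasing times $t_k$ such that $\theta(t_k)$ is interior to $D_k$ and
$\theta|_{[t_k,t_{k+1}]}$ is homotopic in $\Sigma$, with fixed ends, to a path
in the interior of $D_k\cup D_{k+1}$.

\begin{theorem}\label{main}
Let $\RR=\TT$ and $T>0$. Every free homotopy class of $\R^3\setminus\Gamma$
contains a sequence of collision-free $T$-periodic solutions $x^n$ of
\eqref{newton} with $\min|x^n|/\max|x^n|\to0$. In particular every cone contains
infinitely many geometrically distinct periodic solutions of the Newtonian
$12$-body problem.
\end{theorem}

\begin{theorem}\label{chaos}
Let $\RR=\TT$. There are a compact subset of $\R^3\setminus\Gamma$ and a
constant $C$ such that every gallery is followed by a solution of \eqref{newton}
of energy $-1$ which stays in that set and satisfies
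$1/C\le t_{k+1}-t_k\le C$. If the gallery is periodic, the solution can be
chosen periodic.
\end{theorem}

The next statement was conjectured in \cite[Remark 5.4 and Section 6]{FGN}.

\begin{theorem}\label{finite}
For $\RR\in\{\TT,\mathcal O,\mathcal I\}$, only finitely many simple cones $\K$
contain a collision-free minimizer of $\A|_\K$.
\end{theorem}

Until Section~\ref{sec:compl} we take $\RR=\TT$, and we denote a point of $S^2$
by any positive multiple of it. The \emph{binary} poles are $\pm e_i$ and the
\emph{ternary} poles are $(\pm1,\pm1,\pm1)$. The reflection planes are
$x_i=\pm x_j$. A chamber has one binary vertex, with angle $90^\circ$, and two
ternary vertices, with angle $60^\circ$. The latter are joined by the
\emph{long} side, and the other two sides are \emph{short}. Our reference
chamber is $D=\{x_3\ge x_1\ge|x_2|\}$.

\section{The potential on the sphere}\label{sec:pot}

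We have $U=\sum m/d$, where the sum runs over the seven axes, $d$ is the
distance from the axis, $m=1/4$ for the binary axes and $m=1/\sqrt3$ for the
ternary ones. On $S^2$ this reads
\begin{equation}\label{U}
U=\frac14\sum_{i=1}^3(1-x_i^2)^{-1/2}+\frac1{\sqrt2}\sum_{j=1}^4(1-\sigma_j)^{-1/2},
\end{equation}
where the $\sigma_j$ are the sums $\pm x_1x_2\pm x_2x_3\pm x_1x_3$ with an even
number of minus signs. Thus $U$ is invariant under the group $\mathcal B$ of the
$48$ signed permutations of the coordinates. In particular the six reflection
planes and the three coordinate planes are invariant under \eqref{newton}. Along
a great circle with unit tangent $n$, the term of the axis with unit vector $a$
satisfies
\begin{equation}\label{second}
\Bigl(\frac1d\Bigr)''=\frac{(a\cdot n)^2-(a\cdot x)^2}{d^3}
+\frac{3(a\cdot x)^2(a\cdot n)^2}{d^5},\qquad d^2=1-(a\cdot x)^2 .
\end{equation}
We use the coordinates $x=(\cos\phi\sin\beta,\ \sin\phi,\ \cos\phi\cos\beta)$
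and set $S=\sin2\beta$.

\subsection{Central configurations}

\begin{proposition}\label{cc}
Up to $\mathcal B$, the function $U|_\Sigma$ has three critical points.
\begin{itemize}
\item[(i)] The absolute minimum $c\in D$, given by $\phi=0$ and
$S=S_c=2/\sqrt5$, so that $\beta=\beta_c=31.717\ldots^\circ$. Here
$U(c)=4.09710\ldots$, and the Hessian is diagonal with
$U_{\beta\beta}=2.15\ldots$ and $U_{\phi\phi}=6.60\ldots$
\item[(ii)] A saddle $s_L=(1,0,1)$ on the long side and a saddle $s_S$ on a
short side, with $U(s_L)<4.112$ and $U(s_S)<4.212$.
\end{itemize}
Along every side $U''>0$. At both saddles the second derivative normal to the
side is less than $-U/8$.
\end{proposition}

\begin{proof}
1. Outside the nine invariant planes, $P=\sum_{i<j}x_i^2x_j^2$ and
$Q=x_1^2x_2^2x_3^2$ are local coordinates on $S^2$. The $x_i^2$ are the roots of
$y^3-y^2+Py-Q$, and the $\sigma_j$ are the roots of $(y^2-P)^2-8Qy-4Q$. Put
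$g=(1-y)^{-1/2}$ and $G=(8y+4)g'=6(1-y)^{-3/2}-4(1-y)^{-1/2}$. Differentiating
the roots we obtain, in terms of divided differences,
\[
\frac{\partial U}{\partial Q}=\frac14\,g'[x_1^2,x_2^2,x_3^2]
+\frac1{\sqrt2}\,G[\sigma_1,\dots,\sigma_4].
\]
This is positive because $g'''$ and $G'''$ are positive on $[-1,1)$. Hence all
critical points lie on the nine planes.

2. On the plane $\phi=0$,
\[
U=\frac14+\frac{\sqrt{1+S}}{2S}+\frac2{\sqrt{2-S}}+\frac2{\sqrt{2+S}} .
\]
This is a strictly convex function of $S\in(0,1]$. Its derivative vanishes at
$S_c$, where the twelve masses form a regular icosahedron. At $S=1$ we find
$U=4.1118\ldots$ and $U_{\beta\beta}=-4U_S=-1.10\ldots<-U/8$. The values in (i)
follow from \eqref{U} and \eqref{second}.

3. Consider the great circle $x_1=x_2$. By \eqref{second}, each of the three
axes in its plane contributes $m(2-d^2)/d^3$ to $U''$, and one of the ternary
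ones has $d^2\le2/3$. Together they give at least
$\frac14+(\sqrt6+1)/\sqrt3>2.2$. The other four axes have $(a\cdot x)^2\le1/2$
(binary) or $(a\cdot x)^2\le1/3$ (ternary), and give at least $-\sqrt2$. So
$U''>0$, and each side carries exactly one critical point.

At $(1,1,4)$, $(3,3,10)$, $(1,1,3)$ the values of $U$ are $4.240\ldots$,
$4.2116\ldots$, $4.223\ldots$ Hence $s_S$ lies between the first and the last of
these points, and $U(s_S)<4.212$. On this arc we apply \eqref{second} with $n$
normal to the plane. The axes $e_3$ and $(1,1,1)$ contribute at most $-2.6$ and
$-2$, and the third axis in the plane gives a negative term. The axes $e_1,e_2$
have $(a\cdot x)^2\le1/11$ and contribute at most $0.4$ together. The two
remaining axes have $(a\cdot x)^2\le8/27$ and contribute at most $3$ together.
The total is at most $-1.2<-U/8$.
\end{proof}

We set
\[
v_c=\sqrt{2U(c)}=2.86255\ldots,\qquad v_*=\sqrt{8.424}=2.90241\ldots
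\]
All critical values are below $v_*^2/2=4.212$. Therefore each component of
$\{U>4.212\}$ is a punctured neighborhood of a single pole, which we call its
\emph{well}. By convexity of $U$ along the sides, a well that meets a long side
is ternary. So a binary well lies in the four chambers around its pole.

\subsection{A monotonicity property}

\begin{lemma}\label{mono}
On the rectangle
$\mathcal L=\{\beta_c\le\beta\le\frac\pi2-\beta_c,\ 0\le\tan\phi\le0.42\}$ put
\[
\Psi=\cos^2\phi\,\bigl[U(\beta,\phi)-U(\beta_c,\phi)\bigr].
\]
Then $U_S\ge0$, $\Psi\ge0$ and $\Psi_\phi\ge0$. Moreover
$U_{\beta\phi\phi}(c)>0$, and $U_\phi(\beta_c,\phi)>0$ for $\phi>0$.
\end{lemma}

\begin{proof}
Put $Y=\tan\phi$, $\kappa_1=\sqrt{1+S}$, $\kappa_2=\sqrt{1-S}$ and
\[
E_1(Y)=1+Y^2-\tfrac S2-\kappa_1Y,\qquad E_2(Y)=1+Y^2+\tfrac S2-\kappa_2Y .
\]
Formula \eqref{U} becomes
\begin{equation}\label{gnom}
U\cos\phi=\frac14\Bigl[1+(Y^2+\sin^2\beta)^{-\frac12}+(Y^2+\cos^2\beta)^{-\frac12}\Bigr]
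+\frac1{\sqrt2}\sum_{i=1,2}\sum_\pm E_i(\pm Y)^{-\frac12}.
\end{equation}
Consequently
\[
\cos^2\phi\;U_S=\cos\phi\Bigl[-A+\frac{M_1-M_2}{4\sqrt2}\Bigr],\qquad
M_i=\sum_\pm\Bigl(1\pm\frac Y{\kappa_i}\Bigr)E_i(\pm Y)^{-\frac32}.
\]
Here $A$ is $3S/32$ times the mean of $(Y^2+\lambda)^{-5/2}$ for $\lambda$
between $\sin^2\beta$ and $\cos^2\beta$. Thus $A\cos\phi$ decreases with $Y$. In
the rest of the proof a prime denotes $\partial_Y$.

Write $E_1=z^2+\varepsilon$, with $z=\kappa_1/2-Y$ and
$\varepsilon=\frac34(1-S)\le0.08$. For $|Y|\le0.42$ we have
$0.268\le z\le1.128$, and $f=(1+Y/\kappa_1)E_1^{-3/2}$ satisfies
\[
\frac{f''}f\ge\frac{3(4z^2-\varepsilon)}{(z^2+\varepsilon)^2}\ge8 .
\]
(For the last inequality it suffices, by monotonicity in $\varepsilon$ and
concavity in $z^2$, to check $\varepsilon=0.08$ and the two extreme values of
$z$.) So $M_1''\ge8M_1$ and $M_1'(0)=0$, whence
$M_1'/M_1\ge\sqrt8\tanh(\sqrt8Y)\ge5Y$. Since $M_1(0)>4.8$, we get
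$(M_1\cos\phi)'\ge19\,Y\cos\phi$.

Next, with $e_\lambda=1+Y^2+S/2-\lambda\kappa_2Y\ge1$,
\[
M_2=e_1^{-3/2}+e_{-1}^{-3/2}+\tfrac32Y^2\int_{-1}^1e_\lambda^{-5/2}d\lambda .
\]
Using $\kappa_2^2<0.106$ we find
$M_2'\le\frac{15}2\kappa_2^2Y+6Y+2\kappa_2Y^2\le8Y$. Hence
$(M_2\cos\phi)'\le8Y\cos\phi$, and
\[
(\cos^2\phi\;U_S)'\ge\frac{11}{4\sqrt2}\,Y\cos\phi .
\]
As $U_S\ge0$ for $\phi=0$, with equality at $c$, this gives all assertions but
the last.

Finally let $\beta=\beta_c$, multiply \eqref{gnom} by $\sqrt{1+Y^2}$ and
differentiate. The first term increases. The next two together have derivative
at least $-1.36\,Y\cos\phi$. The pair with $i=1$ in \eqref{gnom} is even and
convex in $Y$, because $2z^2\ge\varepsilon$, and it exceeds $1.9$ at $Y=0$. So
it contributes at least $1.9\,Y\cos\phi$. The pair with $i=2$ becomes
$2^{-1/2}\sum_\pm(1+\frac S2\cos^2\phi\pm\kappa_2\sin\phi\cos\phi)^{-1/2}$,
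which increases for $\phi\le\pi/4$.
\end{proof}

\section{Collisions}\label{sec:coll}

\subsection{Total collisions}

We use McGehee's variables \cite{McG}: $x=r\theta$, $v=r^{1/2}\dot r$,
$w=r^{3/2}\dot\theta$, $d\tau=r^{-3/2}dt$. From now on a prime denotes
$d/d\tau$. At energy $-1$ equation \eqref{newton} becomes
\begin{equation}\label{mcg}
r'=rv,\quad v'=\tfrac12|w|^2-r,\quad\theta'=w,\quad
\nabla_\tau w=\nabla U(\theta)-\tfrac12vw
\end{equation}
on $\M=\{\frac12(v^2+|w|^2)=U(\theta)-r,\ r\ge0\}$. The flow is analytic and is
reversed by $\rev(r,\theta,v,w)=(r,\theta,-v,-w)$. The orbits on the invariant
boundary $\M_0=\{r=0\}$ are the zero energy solutions of \eqref{newton}, up to
scaling. On $\M_0$ the function $v$ increases strictly along nonconstant orbits,
and
\begin{equation}\label{dv}
\frac{dv}{d\ell}=\frac12|w|=\frac12\sqrt{2U-v^2}.
\end{equation}
An orbit on $\M_0$ is \emph{trapped} if it reaches a point with $v>v_*$. From
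then on $\theta$ stays in one well.

Each critical point $\theta_0$ gives two rest points $\theta_0^\pm\in\M_0$, with
$v=\pm\sqrt{2U(\theta_0)}$. The \emph{homothetic orbit} $\theta\equiv\theta_0$
runs in $\M$ from $\theta_0^+$ to $\theta_0^-$. At a rest point the eigenvalue
in the direction of $r$ is $v$, and the others are the roots of
$\mu^2+\frac v2\mu=\Lambda$, with $\Lambda$ an eigenvalue of the Hessian. By
Proposition~\ref{cc} all rest points are hyperbolic, and on $\M_0$ the following
holds.

At $c^+$ the eigenvalues are $0<\mu_1<\mu_2$ and $-\mu_i-v_c/2$. The
\emph{weak} directions ($i=1$) are tangent to the plane $x_2=0$. The
\emph{strong} directions ($i=2$) are normal to it.

If $s$ is a saddle, $s^+$ has one positive and one negative eigenvalue in the
direction of the side. In the normal direction it has a pair
$-v/4\pm i\omega$ with $\omega>0$. Hence an orbit that converges to $s^+$, and
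does not lie in the plane of the side, crosses the side infinitely often. The
two \emph{branches} of $W^u(s^+)\cap\M_0$ run monotonically along the side and
collide with its two ends.

\begin{lemma}\label{limit}
A half orbit on $\M_0$ along which $v$ is bounded either ends in a partial
collision at a finite $\tau$, or converges to a rest point.
\end{lemma}

\begin{proof}
The integral $\int|w|^2d\tau=\int|w|\,d\ell$ is finite, and $|w|\ge1$ near the
poles. So the time and the length spent near the poles are finite. Either
$\theta$ tends to a pole in finite time, or the orbit eventually stays in a
compact set. In the second case it converges to a rest point, since $v$ is a
strict Lyapunov function and the rest points are isolated.
\end{proof}

\subsection{Partial collisions}

Near a point of an axis, split $x$ into its components $x_\parallel\in\R$ and
$x_\perp\in\mathbb C$. Then $U=m/|x_\perp|$ plus a smooth function. The
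Levi-Civita substitution $x_\perp=\zeta^2$, $dt=|\zeta|^2ds$ makes the flow on
an energy level smooth, and a collision solution crosses $\zeta=0$ with nonzero
velocity. Nearby solutions sweep an angle close to $\pi$ in the $\zeta$-plane.
This gives the following standard fact.

\begin{lemma}\label{swing}
Suppose that an orbit on $\M_0$ collides with a pole, and let
$\Theta<2\pi$. Every sufficiently close orbit either collides with the same pole
or turns around it by more than $\Theta$, within a prescribed neighborhood of
the pole.
\end{lemma}

Zero energy solutions are the geodesics of the Jacobi length
$L=\int\sqrt{2U(x)}\,|dx|$. The next lemma is a version of Marchal's argument;
compare \cite[Section 5.2]{FGN}.

\begin{lemma}\label{marchal}
Consider a simply connected polygon made of chambers, with all its poles on the
boundary and all angles less than $2\pi$. Let an arc minimize $L$ with fixed
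ends in the closed cone over this polygon. If the arc avoids the origin and is
not contained in a reflection plane, then between its ends it is a zero energy
solution in the interior of the cone.
\end{lemma}

\begin{proof}
Parametrized by $|\dot x|^2=2U$, the arc minimizes the action. Away from the
axes it solves \eqref{newton}. This holds also at a boundary face, because by
reflection a minimizer in a half ball is a minimizer in the ball.

Suppose that it meets an axis. Variations of $x_\parallel$ are admissible and do
not affect the singular term, so $\dot x_\parallel$ is bounded near the
collision. On nearby collision-free intervals we then have
$\frac{d^2}{dt^2}|x_\perp|^2=2m/|x_\perp|+O(1)>0$, so such an interval cannot
have collisions at both ends. The collision times have measure zero, hence the
collision is isolated.

The two branches have limit directions, which make an angle $\Theta<2\pi$ within
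the cone, and the displacement of $x_\parallel$ is $o(|x_\perp|)$. Replace the
part with $|x_\perp|\le\epsilon$ by the chord in the $\zeta$-plane,
interpolating $x_\parallel$ linearly. Its length is multiplied by
$\sin(\Theta/4)+o(1)<1$, a contradiction. Finally, a solution that touches a
face is tangent to it, and therefore lies in its plane.
\end{proof}

\section{Connections on the collision manifold}\label{sec:links}

In this section all orbits lie on $\M_0$. The unstable manifolds of $c^+$ and
$c^-$ in $\M_0$ are analytic surfaces. We label the orbits in either of them by
a small analytic closed curve $\z_0(\xi)$, $\xi\in S^1$, transverse to the flow.

Suppose that the orbit of $\z_0(\xi_*)$ converges, without collisions, to $s^+$
for a saddle $s$. Near $s^+$ the stable manifold is an analytic hypersurface
$\{\eta=0\}$ of $\M_0$. For $\xi$ near $\xi_*$, let $F(\xi)$ be the value of
$\eta$ on the orbit of $\z_0(\xi)$ after a fixed large time. The function $F$ is
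analytic. If $F(\xi)$ is small and nonzero, the orbit leaves $s^+$ along the
branch selected by the sign of $F(\xi)$.

\begin{definition}
The orbit of $\z_0(\xi_*)$ is a \emph{link} if $F$ changes sign at $\xi_*$. A
link is \emph{short} if it starts at $c^+$ and \emph{long} if it starts at
$c^-$.
\end{definition}

\subsection{Orbits issuing from $c^+$}

\begin{proposition}\label{short}
For each side of $D$ there is a short link which ends at the saddle of that side
and stays in the interior of the union of the two adjacent chambers.
\end{proposition}

\begin{proof}
Orbits issuing from $c^+$ have $v>v_c$, so they never pass over a minimum of
$U$.

For the long side take the orbit in the plane $\phi=0$ that leaves $c$ towards
$s_L$. It is confined between $c$ and its mirror image, so it converges to
$s_L^+$. Normal variations satisfy
$\phi''+\frac v2\phi'=(U_{\phi\phi}-\beta'^2)\phi$. Here $U_{\phi\phi}\ge6.6$ by
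Lemma~\ref{mono}, and $\beta'^2\le2(U(s_L)-U(c))<0.03$. So the variation which
vanishes at $\tau=-\infty$ has $\phi\phi'>0$ for all $\tau$. It does not decay,
and hence $dF/d\xi\ne0$ at $\xi_*$.

The two short sides are exchanged by $x_2\mapsto-x_2$, so we consider the one
with $x_2>0$. Let $\mathcal Q$ be the quadrilateral with vertices $e_3$,
$(1,0,1)$, $(1,1,1)$, $(0,1,1)$. Its sides lie in invariant planes and its
angles are less than $\pi$. The point $c$ and its mirror image in $x_1=x_2$ cut
$\partial\mathcal Q$ into two open arcs. We call \emph{left} the one containing
$e_3$, and \emph{right} the other.

Consider the open arc of values $\xi$ whose orbits enter $\mathcal Q$. We call
$\xi$ left if its orbit first meets $\partial\mathcal Q$ on the left arc, or is
trapped at $e_3$ before meeting $\partial\mathcal Q$. We define right values in
the same way, with the pole $(1,1,1)$. The two sets are disjoint. They are open
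by Lemma~\ref{swing}, and because invariant planes are crossed transversally.
The two ends of our arc are the orbits in the plane $x_2=0$. One of them
collides with $e_3$ and the other crosses the long side. So values near one end
are left, and values near the other end are right.

The remaining values form a nonempty compact set. By Lemma~\ref{limit} their
orbits converge to $s_S^+$; the two saddles on $\partial\mathcal Q$ are excluded
by the spiraling. Since $F$ is analytic, the accumulation points of this set
form an open and closed subset of the arc. So the set is finite, and one of its
points separates left values from right values. There $F$ changes sign, for
otherwise the orbits on both sides would follow the same branch and have the
same type.
\end{proof}

\begin{proposition}\label{strong}
The two strong unstable orbits of $c^+$ are trapped in ternary wells before any
collision.
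\end{proposition}

\begin{proof}
By symmetry we may assume $\phi>0$. The equations are
\[
(\cos^2\phi\,\beta')'+\tfrac v2\cos^2\phi\,\beta'=U_\beta,\qquad
\phi''+\tfrac v2\phi'=U_\phi-\sin\phi\cos\phi\,\beta'^2 .
\]
Near $c^+$ we have $\beta-\beta_c\sim b\phi^2$, where
$b=\frac12U_{\beta\phi\phi}/(4\mu_2^2+v_c\mu_2-U_{\beta\beta})>0$. So the orbit
starts inside the rectangle $\mathcal L$ of Lemma~\ref{mono}, with $\phi'>0$.
The function $H=\frac12\cos^4\phi\,\beta'^2-\Psi$ tends to $0$ as
$\tau\to-\infty$, and
\[
H'=-\tfrac v2\cos^4\phi\,\beta'^2-\Psi_\phi\phi' .
\]
Thus $H<0$ as long as the orbit is in $\mathcal L$ and $\phi'>0$. In turn $H<0$
and $\Psi_\phi\ge0$ give
\[
U_\phi-\sin\phi\cos\phi\,\beta'^2\ \ge\
U_\phi(\beta_c,\phi)+\Bigl(\frac\Psi{\cos^2\phi}\Bigr)_\phi
-\frac{2\Psi\sin\phi}{\cos^3\phi}\ \ge\ U_\phi(\beta_c,\phi)>0,
\]
so $\phi'$ stays positive. On the sides $\beta=\beta_c$ and
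$\beta=\frac\pi2-\beta_c$ we have $H\ge0$, so they are never reached. The orbit
therefore stays in $\mathcal L$ until $\tan\phi=0.42$, and there $\phi>0.39$.

Now $U\ge U(\beta_c,\phi)$ on $\mathcal L$, while $U(\beta_c,0.25)>4.33$ and
$U(\beta_c,0.3)>4.45$. If $v\le v_*$ held throughout, \eqref{dv} would give
\[
v_*-v_c\ge\tfrac12\bigl(0.05\sqrt{8.66-8.424}+0.09\sqrt{8.9-8.424}\bigr)>0.043,
\]
whereas $v_*-v_c<0.04$. So the orbit is trapped at a point of $\mathcal L$.
Since $U_S\ge0$, the well of this point meets the long side $\beta=\pi/4$, and
is ternary.
\end{proof}

\subsection{Orbits issuing from $c^-$}\label{sec:long}

The aim of this subsection is the following.

\begin{proposition}\label{long}
There exists a long link.
\end{proposition}

Define poles by
\begin{gather*}
p_0=e_3,\quad p_1=e_2,\quad p_2=-e_1,\quad p_{i+3}=-p_i,\\
q_0=(1,-1,1),\quad q_1=(1,1,1),\quad q_2=(-1,1,1),\quad q_{i+3}=-q_i .
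\end{gather*}
Let $\Delta_{2i}$ be the chamber $p_iq_iq_{i+1}$ and $\Delta_{2i+1}$ the chamber
$p_iq_{i+1}q_{i+2}$, so that $\Delta_0=D$. We lift the strip
$\Delta_0,\dots,\Delta_{10}$ to the universal cover of $\Sigma$ and call
$\Omega_0$ its union, with the vertices added. Its angles are at most
$240^\circ$. Let $p_*=p_5$ be the binary vertex of $\Delta_{10}$. Let $\Omega$
be the interior of the union of $\Omega_0$ with the infinitely many lifted
chambers that have the vertex $p_*$. At every vertex other than $p_*$ the angle
of $\Omega$ is at most $300^\circ$.

Let $W$ be the set of those $\xi$ whose orbit, issuing from $c^-$, stays in
$\Omega$ until it collides with $p_*$ or is trapped in the well of $p_*$. We
show that $W$ is open and nonempty, and we find the link on its boundary.

\begin{lemma}\label{open}
There is a disc $B$ around $p_*$ such that $\xi\in W$ whenever the orbit of
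$\z_0(\xi)$ reaches $B$ without leaving $\Omega$. In particular $W$ is open.
\end{lemma}

\begin{proof}
1. We claim that the spherical distance from $c$ to $p_*$ within $\Omega_0$,
hence within $\Omega$, is at least $306.7^\circ$. A shortest path is a chain of
great circle arcs of length at most $180^\circ$, with breaks at the $q_i$. Use
the longitude around the axis $(1,1,-1)$, which does not meet $\Omega_0$. The
points $q_i$ and $p_{i-1}$ have longitude $60^\circ i-30^\circ$, and $c$ has
longitude between $0^\circ$ and $30^\circ$. An arc of the chain changes the
longitude by less than $180^\circ$, unless its ends are antipodal. So the
possible arcs, with lower bounds for their lengths, are
\[
\begin{array}{ll}
\text{from }c\text{ to }q_0,\,q_1,\,q_2,\,q_3:&37.3^\circ,\ 37.3^\circ,\ 79.1^\circ,\ 142.6^\circ;\\
\text{between }q_i\text{ and }q_{i+1},\,q_{i+2},\,q_{i+3}:&70.5^\circ,\ 109.4^\circ,\ 180^\circ;\\
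\text{from }q_4,\,q_5,\,q_6\text{ to }p_*:&125.2^\circ,\ 54.7^\circ,\ 54.7^\circ.
\end{array}
\]
Hence $q_4$ is at distance at least $188.5^\circ$ from $c$, and $q_5,q_6$ are at
distance at least $252^\circ$. The claim follows.

2. Let $\rho$ be the distance from $p_*$. When the orbit first has $\rho=0.28$,
it has covered a length of at least $290.6^\circ$. By \eqref{dv} and
$2U\ge v_c^2$, the function $\arcsin(v/v_c)$ starts from $-\pi/2$ and grows with
$\ell$ at a rate at least $1/2$, as long as $v<v_c$. So at that moment
$v\ge-v_c\cos145.3^\circ>2.35$.

Since $\sum\sigma_j=0$, Jensen's inequality in \eqref{U} gives
$U\ge\frac1{4\rho}+\frac12+2\sqrt2$. For $\rho\le0.28$ it follows that
\[
2U-v_*^2>\frac1{2\rho}-\frac1{0.56},\qquad\text{and}\qquad
\int_0^{0.28}\sqrt{\frac1{2\rho}-\frac1{0.56}}\;d\rho=\frac\pi2\sqrt{0.14}>0.587 .
\]
In particular the disc $\rho\le0.28$ lies in the well. Choose the radius of $B$
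so that the same integral, taken from this radius, exceeds $0.58$.

Suppose that an orbit reaches $B$, and afterwards neither collides with $p_*$
nor has $v>v_*$ in the disc $\rho\le0.28$. By Lemma~\ref{limit} it leaves this
disc. It has then crossed the annulus outside $B$ twice, and \eqref{dv} gives
$v>2.35+0.58>v_*$, a contradiction.
\end{proof}

\begin{lemma}\label{nonempty}
$W$ is not empty.
\end{lemma}

\begin{proof}
We construct a minimizing parabolic ray as a limit of minimizing segments, as in
\cite{MV}, and we keep it away from the origin by a level estimate. Let $\dist$
be the distance defined by $L$ in the closed cone over $\Omega_0$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
dL\ge2v_c\,|d\sqrt r|+\sqrt{r\,(2U(\theta)-v_c^2)}\;d\ell .
\end{equation}
Also $\dist(0,x)\le C\sqrt{|x|}$. Bounded closed sets are compact, so minimizing
arcs exist. Let $\hat c$ be the minimum of $U$ in $\Delta_{10}$.

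1. \emph{A test path.} We join $c$ to $\hat c$ in $\Omega_0$ by the following
great circle arcs, whose lengths are rounded up:
\begin{itemize}
\item[(a)] from $c$ to $(1,0,2)$, of length $5.16^\circ$;
\item[(b)] from $(1,0,2)$ to $(1,1,3)$, of length $19.29^\circ$, followed by a
symmetric copy, in each of $\Delta_1,\dots,\Delta_9$, of the arc between
$(1,0,1)$ and $(1,1,3)$, of length $31.49^\circ$;
\item[(c)] from the midpoint of the long side of $\Delta_{10}$ to $\hat c$, of
length $13.29^\circ$.
\end{itemize}
On (a) and (c) we have $U\le4.112$, by convexity in $S$. On the two kinds of
arcs in (b), $U$ has the following upper bounds:
\[
\begin{array}{c|ccccccc}
\lambda&0&1/10&1/5&1/3&1/2&3/4&1\\\hline
(1,\lambda,1+2\lambda)&4.112&4.127&4.157&4.194&4.221&4.230&4.224
\end{array}
\]
\[
\begin{array}{c|ccccc}
\lambda&0&1/4&1/2&3/4&1\\\hline
(1,\lambda,2+\lambda)&4.110&4.144&4.183&4.210&4.224
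\end{array}
\]
Consecutive points are less than $0.111$ apart. On both arcs $d^2\ge1/6$ for
every axis, so $d^2U/d\ell^2\ge-5U$ by \eqref{second}. Hence
$\max U\le4.23+\frac58(0.111)^2\max U$, and $U\le4.265$ on (b).

Put $V^2=8.224$ on (a) and (c), and $V^2=8.53$ on (b), so that $2U\le V^2$.
Along the path solve
\[
\frac{dv}{d\ell}=\frac12\sqrt{V^2-v^2},\qquad
\frac{d\log r}{d\ell}=\frac v{\sqrt{V^2-v^2}},\qquad v(0)=-v_c .
\]
On each piece $\arcsin(v/V)$ increases by half the length. At the ends of (a),
(b), (c) we find $v\le-2.8518$, $v\le2.805$, $v\le2.856$, and $2.856<v_c$. The
path $r\theta$ satisfies $dL\le d(2v\sqrt r)$. We rescale it and add a radial
segment. We obtain a constant $\delta_1>0$ such that, for $\epsilon>0$ and
$\varrho/\epsilon$ large,
\begin{equation}\label{test}
\dist(\varrho c,\epsilon\hat c)\le2v_c\sqrt\varrho+(2v_c-\delta_1)\sqrt\epsilon .
\end{equation}

2. \emph{Comparison with total collision.} Fix a unit vector $y\in B$ in the
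interior of $\Delta_{10}$, and take a minimizing arc from $0$ to $y$. Folding it
by reflections, we may assume that it lies over $\Delta_{10}$. By
Lemma~\ref{marchal} it is a zero energy solution over the interior of
$\Delta_{10}$. It has $v>0$, because $v$ increases and $r\to0$ in the past. By
Lemma~\ref{limit} it issues from a rest point. This is $\hat c^+$, since the
orbits issuing from $s^+$ lie in a side.

The point of this arc with $r=\epsilon$ is therefore at distance
$o(\sqrt\epsilon)$ from $\epsilon\hat c$, and at distance at least
$2v_c\sqrt\epsilon$ from $0$. Combining this with \eqref{test} for a small
$\epsilon$, we get $\delta_2>0$ such that
\begin{equation}\label{gain}
\dist(\varrho c,y)\le2v_c\sqrt\varrho+\dist(0,y)-\delta_2
\qquad\text{for all large }\varrho .
\end{equation}

3. \emph{The limit.} Take minimizing arcs from $\varrho c$ to $y$. An arc
through a point $x$ has length at least
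$2v_c\sqrt\varrho+\dist(0,y)-C\sqrt{|x|}$. So by \eqref{gain} our arcs avoid a
fixed ball around the origin.

By \eqref{cs} and \eqref{gain}, the total increase of $\sqrt r$ along them and
the integral $\int\sqrt{r(2U-v_c^2)}\,d\ell$ are bounded independently of
$\varrho$. Thus $\sqrt r\ge\sqrt{|x|}-C$ before a point $x$ is reached, and
$\int\sqrt{2U-v_c^2}\,d\ell=O(|x|^{-1/2})$ up to that point. Since $c$ is an
isolated minimum, $x/|x|\to c$ as $|x|\to\infty$, uniformly in $\varrho$.

As $\varrho\to\infty$ a subsequence converges to a minimizing ray, which comes
from infinity in the direction $c$ and ends at $y$. By Lemmas~\ref{marchal} and
\ref{limit} it is an orbit issuing from $c^-$ in the interior of $\Omega_0$. It
reaches $B$, so Lemma~\ref{open} applies.
\end{proof}

It remains to deal with orbits that go from $c^-$ to another minimum.

\begin{lemma}\label{coinc}
Suppose that the orbit of $\z_0(\xi_*)$, issuing from $c^-$, converges without
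collisions to $\hat c^+$, where $\hat c$ is any minimum of $U$. If it does not
lie in the strong stable manifold of $\hat c^+$, then $\xi_*\notin\overline W$.
\end{lemma}

\begin{proof}
Let $X$ be the vector field on $\M_0$ and $\alpha=2dv-w\cdot d\theta$. From
\eqref{mcg} and the energy relation,
\[
\alpha(X)=0,\qquad\iota_Xd\alpha=\mathcal L_X\alpha=-\tfrac v2\alpha .
\]
On a tangent vector transported by the flow along $W^s(\hat c^+)$, the form
$\alpha$ therefore behaves like a constant times $e^{-v_c\tau/2}$. The vector
itself decays faster, so $\alpha$ vanishes on $W^s(\hat c^+)$. By reversal it
vanishes on $W^u(c^-)$.

Near $\hat c^+$ choose analytic coordinates $(a_1,a_2,b_1,b_2)$, tangent to the
eigendirections, with $W^s=\{a=0\}$, $W^u=\{b=0\}$, and with the index $1$ for
the weak directions. Write $\alpha=A\cdot da+A^*\cdot db$, so that $A^*=O(|a|)$.
The kernel of $\alpha$ is the $d\alpha$-orthogonal of $X$. Along our orbit the
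direction of $X$ tends to the $b_1$-axis, and at $\hat c^+$ the form $d\alpha$
pairs $b_1$ only with $a_1$. Hence $|A_2|<|A_1|$ at all late times.

Flow the curve $\z_0(\xi)$ up to such a time, and let $a(\xi)$ be its unstable
coordinates. If $a\equiv0$, all nearby orbits converge to $\hat c^+$ and are not
in $W$. Otherwise $a(\xi)=(\xi-\xi_*)^k\bar a+\dots$ with $\bar a\neq0$ and
$k\ge1$. Since $\alpha$ vanishes on the curve, $A\cdot\bar a=0$, so
$|\bar a_1|<|\bar a_2|$.

The cone $|a_1|\le|a_2|$ is forward invariant near $\hat c^+$, because
$\mu_1<\mu_2$. The only orbits of $W^u(\hat c^+)$ which stay in it as
$\tau\to-\infty$ are the strong unstable ones. So for $\xi\ne\xi_*$ close to
$\xi_*$ the orbit leaves $\hat c^+$ close to a strong unstable orbit. By
Proposition~\ref{strong} it is trapped in a ternary well, and $\xi\notin W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{long}]
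The following events exclude membership in $W$, for an orbit and for all nearby
ones: reaching a side of $\partial\Omega$, colliding with a vertex other than
$p_*$, and being trapped in the well of such a vertex. For collisions this
follows from Lemma~\ref{swing}, since the angles are at most $300^\circ$. The
orbit that leaves $c$ towards $e_3$ in the plane $x_2=0$ collides with $e_3$.
Hence $\overline W\ne S^1$. By Lemmas~\ref{open} and \ref{nonempty}, the
boundary of $\overline W$ has at least two points.

Let $\xi_*$ be one of them. Its orbit stays in $\Omega$, has no collision and is
not trapped. By Lemma~\ref{limit} it converges to a rest point, and this has
$v>0$ because $c$ is an absolute minimum.

Suppose first that the limit is $s^+$ with $s$ a saddle. By the spiraling, $s$
lies on a side interior to $\Omega$. The function $F$ does not vanish
identically, since $\xi_*\in\overline W$. If $F$ did not change sign, all nearby
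orbits would follow the same branch to the same vertex. If this vertex is $p_*$
they all belong to $W$, and otherwise none does. In both cases $\xi_*$ would not
be on the boundary of $\overline W$. So the orbit is a link.

Otherwise, by Lemma~\ref{coinc}, the orbit is a strong stable orbit of some
$\hat c^+$. We show that this happens for at most one $\xi_*$, which ends the
proof. The group $\mathcal B$ permutes the strong stable orbits of the points
$\hat c^+$ transitively. So two such orbits issuing from $c^-$ are related by an
element that fixes $c$. If they are distinct, they are mirror images in the
plane $x_2=0$.

Neither of them can stay in $D$. Indeed, the corresponding solution of
\eqref{newton} has $\dot x\to0$ as $t\to\pm\infty$. On the other hand
$\partial U/\partial x_3<0$ over $D$, because $x_3-(a\cdot x)a_3\ge0$ for every
axis $a$, with strict inequality for $e_1$ and $e_2$. So each orbit leaves $D$,
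and to remain in $\Omega$ it must do so through the side $p_0q_1$. Its mirror
image then leaves through $p_0q_0\subset\partial\Omega$.
\end{proof}

\section{Construction of the motions}\label{sec:glue}

We fix the three short links of Proposition~\ref{short} and one long link, with
limit $\hat s^+$. Our solutions follow repeatedly the chain
\[
c^-\longrightarrow\hat s^+\longrightarrow\hat s^-\longrightarrow c^+
\longrightarrow s^+\longrightarrow s^-\longrightarrow(\rho c)^-,
\]
where $s$ is the saddle of a side of $D$ and $\rho$ is the reflection in that
side. The arrows are the long link, a homothetic orbit, the reversed long link,
a short link, a homothetic orbit, and the reversed mirror image of the short
link.

We use Shilnikov's lemma \cite{Shi,Deng} in the following form. Near a
hyperbolic rest point of a smooth vector field, take coordinates $(a,b)$ with
$W^s=\{a=0\}$ and $W^u=\{b=0\}$. For small $a_1,b_0$ and any $\tau_1\ge0$ there
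is a unique orbit segment near the rest point with $b(0)=b_0$ and
$a(\tau_1)=a_1$. It depends continuously on the data, and $a(0)$ and
$b(\tau_1)$ tend to $0$ uniformly as $\tau_1\to\infty$. We always divide the
vector field by $|v|$ before applying the lemma, so that $\tau_1$ is the change
of $\log r$ in absolute value.

\subsection{Legs}

Consider one of our links, with limit $s^+$. Let $\chi$ and $u$ be the
components of $\theta$ in the directions tangent and normal to the side at $s$.
The homothetic orbit of $s$ crosses $\{v=0\}$ transversally. Near the crossing
point, $(\chi,\chi',u,u')$ are coordinates on this section.

Near $s^+$ in $\M$ we take unstable coordinates $(r,\eta)$ and stable
coordinates $(y,u,u')$, with $\eta=y=0$ on the homothetic orbit. This is
possible because the surface $W^u(s^+)$ lies in $\{u=u'=0\}$. Fix a small
$r_0>0$. The orbit of $W^u(s^+)$ through the point $(r_0,\eta)$ meets the
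section at a point with $(\chi,\chi')=E_0(\eta)$.

Along the homothetic orbit, variations satisfy
$\chi''+\frac v2\chi'=U_{\chi\chi}\chi$ with $U_{\chi\chi}>0$. The one that
vanishes at $\tau=-\infty$ has $\chi\chi'>0$ for all $\tau$. Hence
\begin{equation}\label{transv}
E_0(0)=0,\quad\text{and both components of }\frac{dE_0}{d\eta}(0)\text{ are nonzero.}
\end{equation}

\begin{lemma}\label{leg}
For small $\delta>0$ there are $K>1$ and continuous functions
$f,\mathsf a,\mathsf b$ with values in $\R$, and $E$ with values in $\R^2$, with
the following properties. They depend on $\eta\in[-\delta,\delta]$ and on a
point $\z\in\M$ which has $r(\z)=e^{-\lambda}>0$ and is close to $\z_0(\xi)$ for
some $|\xi-\xi_*|\le\delta$.
\begin{itemize}
\item[(i)] If $f=0$, the orbit of $\z$ stays close to the link and then to the
homothetic orbit, until it meets $\{v=0\}$ at the point with $(\chi,\chi')=E$
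and $u'+iu=e^{-\mathsf a+i\mathsf b}$.
\item[(ii)] As $\z\to\z_0(\xi)$ we have, uniformly, $f\to F(\xi)$ and
$E\to E_0(\eta)$. For $\z$ close enough to $\z_0(\xi)$,
$\lambda/K\le\mathsf a,\mathsf b\le K\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Flow $\z$ for the fixed time used to define $F$, and call $\z_1$ the resulting
point. Take the Shilnikov segment which starts with the stable coordinates of
$\z_1$, ends with the unstable coordinates $(r_0,\eta)$, and has duration
$\log(r_0/r(\z_1))=\lambda+O(1)$. Its initial point differs from $\z_1$ only in
the coordinate $\eta$. Let $f$ be this difference. Continue the segment to the
section, and define $E,\mathsf a,\mathsf b$ by the end point. Then (i) and the
limits in (ii) follow from Shilnikov's lemma.

Since the plane $u=0$ is invariant, $u$ satisfies a linear equation
$u''+\frac v2u'=k\,u$ along every orbit, where $k$ is a continuous function of
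the state and equals $U_{uu}(s)$ at $s^+$. With $v_s=\sqrt{2U(s)}$, the quantity
$Z=u'+(v_s/4+i\omega)u$ therefore satisfies
\[
Z'=\bigl(-v_s/4+i\omega+o(1)\bigr)Z
\]
near $s^+$. At $\z_1$ it is close to a nonzero number, because the link does not
lie in the plane $u=0$. We choose its argument continuously there, and continue
it along the orbit. Along the segment, $-\log|Z|$ and $\arg Z$ increase at rates
between two positive constants. Continuing to the section and passing from $Z$
to $u'+iu$ changes them by bounded amounts.
\end{proof}

We call the orbit segment in (i) a \emph{leg}, short or long according to the
link.

Legs are connected near $c^-$. There $r$ is one of the three stable coordinates,
and the unstable manifold lies in $\M_0$. Let $\z_0$ be the curve of a short
link and $\hat\z_0$ that of the long link. Given
$(\xi,\lambda,\hat\xi,\hat\lambda)$, apply Shilnikov's lemma with duration
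$\hat\lambda-\lambda$. As initial stable coordinates take $r=e^{-\lambda}$ and
the other two stable coordinates of $\rev\z_0(\xi)$. As final unstable
coordinates take those of $\hat\z_0(\hat\xi)$. We obtain an orbit segment, a
\emph{junction}, from a point $\rev\z$ to a point $\hat\z$, with
\begin{equation}\label{junction}
r(\z)=e^{-\lambda},\quad r(\hat\z)=e^{-\hat\lambda},\qquad
\z\to\z_0(\xi),\quad\hat\z\to\hat\z_0(\hat\xi)
\end{equation}
uniformly as $\lambda\to\infty$ and $\hat\lambda-\lambda\to\infty$. We attach a
short leg to $\z$ and a long leg to $\hat\z$. Each leg thus carries three
unknowns: $(\xi,\lambda,\eta)$ for the short one, and
$(\hat\xi,\hat\lambda,\hat\eta)$ for the long one.

\subsection{Proof of Theorems~\ref{main} and \ref{chaos}}

Let $(D_k)$ be a periodic gallery with a chosen period. Write $D_k=g_kD$ with
$g_k\in\tilde\TT$. Then $g_{k+1}=g_k\rho_k$, where $\rho_k$ is the reflection in
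a side of $D$. For each $k$ modulo the period take two junctions: $J_k^-$ built
on the short link of the side of $\rho_{k-1}$, and $J_k^+$ built on the short
link of the side of $\rho_k$. Apply $g_k$ to the following succession of pieces:
\begin{quote}
the reversed short leg of $J_k^-$, the junction $J_k^-$, its long leg, the
reversed long leg of $J_k^+$, the reversed junction $J_k^+$, its short leg.
\end{quote}
All these pieces form a periodic orbit if $f=0$ for every leg and two further
conditions hold. The end points of the long legs of $J_k^-$ and $J_k^+$ must be
related by $\rev$. The end points of the short legs of $J_k^+$ and $J_{k+1}^-$
must be related by $\rho_k\rev$.

On the section, both maps send $(\chi,\chi')$ to $(\chi,-\chi')$. The first
sends $Z=u'+iu$ to $-\bar Z$, and the second sends it to $\bar Z$. It therefore
suffices to solve, for each such pair of legs, the six equations
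\begin{equation}\label{system}
f_1=f_2=0,\qquad E_1=\overline{E_2},\qquad
\mathsf a_1=\mathsf a_2,\qquad\mathsf b_1+\mathsf b_2=\pi n .
\end{equation}
Here $\overline{(\chi,\chi')}=(\chi,-\chi')$, and the integer $n$ is odd for a
long pair and even for a short pair. We let the six unknowns of the pair range
in the box
\begin{equation}\label{box}
|\xi_j-\xi_*|\le\delta,\qquad|\eta_j|\le\delta,\qquad
n/C\le\lambda_j\le Cn\qquad(j=1,2),
\end{equation}
where $C=4K^3$, and $\delta$ and $K$ are common to the four links. For all short
pairs we take $n=n_0$. For the long pairs we allow any odd $n\ge n_1$. We choose
$n_0$ and $n_1/C-Cn_0$ large. By \eqref{junction}, Lemma~\ref{leg} then applies
on the whole product of the boxes, with errors as small as we please. The choice
of $n_0$ and $n_1$ does not depend on the gallery.

Deform all the systems \eqref{system} linearly into the uncoupled systems
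\begin{equation}\label{model}
F(\xi_1)=F(\xi_2)=0,\qquad E_0(\eta_1)=\overline{E_0(\eta_2)},\qquad
\lambda_1=\lambda_2,\qquad\lambda_1+\lambda_2=\pi n .
\end{equation}
During the deformation there is no solution on the boundary of the product of
the boxes. If $\xi_j=\xi_*\pm\delta$, this is because $F(\xi_j)\neq0$. If
$|\eta_j|=\delta$, it is because by \eqref{transv} the map
$E_0(\eta_1)-\overline{E_0(\eta_2)}$ has a nondegenerate zero at the origin, and
no other zero in the square. Finally, the deformed $\mathsf a_j$ and
$\mathsf b_j$ still lie between $\lambda_j/K$ and $K\lambda_j$. So the last two
equations force
\[
\frac{\pi n}{K(1+K^2)}\le\lambda_j\le K\pi n,
\]
which is in the interior of the range in \eqref{box}.

Since $F$ changes sign, \eqref{model} has Brouwer degree $\pm1$ on its box.
Hence the complete system has degree $\pm1$, and has a solution.

We obtain a periodic orbit of energy $-1$ with $r>0$. Its projection on $S^2$
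stays close to the images of the links and of their end points, so it has no
collision. The two long legs of a pair run close to the same path in opposite
directions, so together they are homotopically trivial. By
Proposition~\ref{short}, a short pair is homotopic to a single crossing from
$D_k$ to $D_{k+1}$. Thus the solution follows the gallery, and belongs to the
class that it determines.

On this orbit $\max r$ is close to a critical value of $U$, while
$\min r\le e^{-n/C}$ for the integer $n$ of any long pair. We let one of these
integers tend to infinity, and we adjust the period to $T$ by the scaling
$x(t)\mapsto\kappa^{2/3}x(t/\kappa)$. This proves Theorem~\ref{main}.

For Theorem~\ref{chaos} take $n=n_1$ for all long pairs. The unknowns then range
in fixed compact boxes. So all pieces lie in a fixed compact set without
collisions, and their durations are bounded above and below. Any finite part of
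a gallery can be closed by retracing it, so every gallery is a limit of periodic
ones. Each equation in \eqref{system} is continuous and involves finitely many
unknowns. A diagonal subsequence of the periodic solutions therefore converges
to a solution that follows the given gallery.\qed

\section{Complements and conjectures}\label{sec:compl}

We return to an arbitrary group $\RR\in\{\TT,\mathcal O,\mathcal I\}$.

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $U_0=U(\theta_0)$ be the minimum of $U$ on $S^2$. Let $A_0$ be the action of
the rectilinear ejection--collision solution $r_0(t)$, of period $T$, of the
Kepler problem with potential $U_0/r$. Gordon's theorem \cite{Gor} states that
every planar $T$-periodic loop with nonzero winding number has Kepler action at
least $A_0$.

Take a smooth loop $\gamma:[-1,1]\to\Sigma$ based at $\theta_0$, in the class of
$\K$. Near the collision time $t=0$, replace $r_0(t)\theta_0$ on
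$[-\epsilon,\epsilon]$ by $r_0(\epsilon)\gamma(t/\epsilon)$. The inserted piece
has action $O(\epsilon^{1/3})$. Hence $\inf_\K\A\le NA_0$.

Let $x=r\theta\in\K$, and suppose that $\theta$ has length $\ell_0>2\pi$. The
planar loop $r(t)e^{2\pi i\ell(t)/\ell_0}$ has winding number $1$, and its
Kepler action is strictly less than $\A(x)/N$. So $\A(x)>NA_0$. Therefore a
collision-free minimizer has $\ell_0\le2\pi$.

If $\K$ is simple, no ten consecutive sides crossed by its gallery share a pole,
since poles have order at most $5$. So among any ten consecutive sides there are
two which are opposite sides of a quadrilateral formed by two chambers. Their
distance is bounded below by a positive constant. The lift of $\theta$ to the
universal cover crosses the sides of the gallery in order. Thus $\ell_0\le2\pi$
bounds the period of the gallery, and only finitely many galleries remain.
\end{proof}

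Theorems~\ref{main} and \ref{finite} together show that, for $\RR=\TT$, all but
finitely many simple cones contain infinitely many periodic solutions and no
collision-free minimizer.

The gluing in Section~\ref{sec:glue} does not depend on the group. It uses a
nondegenerate minimum $c$, a short link to each side of its chamber, and one
long link. It also requires the limit saddles to lie on sides and to satisfy the
two inequalities at the end of Proposition~\ref{cc}. For $\TT$ we verified these
facts with the help of the coordinate plane through $c$. For $\mathcal O$ and
$\mathcal I$ every plane of symmetry of $U$ that contains an axis of $\RR$ in
this way is already a wall, and we have not been able to verify them. We
therefore leave the following open.

\begin{conjecture}
Theorems~\ref{main} and \ref{chaos} also hold for $\RR=\mathcal O$ and
$\RR=\mathcal I$.
\end{conjecture}

\end{document}
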